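\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ch}{\operatorname{char}}

\begin{document}

\title[Abstract induced modules over infinite fields]{Composition factors of abstract induced modules for reductive groups over infinite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split connected reductive group over an infinite field $\F$, perfect if $\ch\F=2$. Let $\theta$ be an arbitrary character of a Borel subgroup $B$ with values in an algebraically closed field $\Bbbk$. We prove that every irreducible subquotient of $\M(\theta)=\Bbbk G\otimes_{\Bbbk B}\theta$ is the socle of a unique module parabolically induced from a finite-dimensional highest weight module, whether or not $\M(\theta)$ has finite length. When $\F$ and $\Bbbk$ are not both of characteristic zero, we decide exactly when a composition series exists and list its factors. In characteristic zero the length is finite for all $\theta$ if $\F$ has finite transcendence degree. For infinite transcendence degree we give a criterion in the simply laced case.
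\end{abstract}

\maketitle

\section{Introduction}

Verma modules, Weyl modules and the principal series of finite and $p$-adic groups are all built from a character of a Borel subgroup, and in each theory one first asks for their composition factors. The question also makes sense when a reductive group $G$ over an infinite field $\F$ is regarded as a discrete group. The object to be decomposed is then $\M(\theta)=\Bbbk G\otimes_{\Bbbk B}\theta$.

Xi \cite{Xi} began this study for $\F=\bar{\F}_q$. For that field, Xi and Yang \cite{Ya} proved that the Steinberg module is irreducible, and Chen and Dong \cite{CD1,CD2} decomposed the permutation module on $G/B$. In \cite{CD3} Chen and Dong decomposed every $\M(\theta)$ in cross characteristic. They also showed that, for $\Bbbk=\bar{\F}_q$ and $\theta$ rational, the length is finite exactly when $\theta$ is antidominant. Chen \cite{Ch} then found the irreducible quotient of $\M(\theta)$ for all characters with $\F=\Bbbk=\bar{\F}_p$. For other fields, the results known to us concern the trivial character. Putman and Snowden \cite{PS} proved that the Steinberg module is irreducible over every infinite field, and Dong \cite{Do} decomposed the permutation module over algebraically closed fields.

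This paper treats all characters of split groups over infinite fields, assumed perfect in characteristic $2$. Call a character of $\F^\times$ \emph{polynomial} if it is a product of $n\ge0$ field embeddings $\F\to\Bbbk$. Let $J(\theta)$, respectively $I(\theta)$, be the set of simple roots on whose coroots $\theta$ is polynomial, respectively trivial. For $J\subset J(\mu)$ the Levi subgroup $L_J$ has a finite-dimensional irreducible module $V_J(\mu)$ of highest weight $\mu$. We show that every irreducible subquotient of $\M(\theta)$ is the socle of $\Ind_{P_J}^GV_J(\mu)$ for exactly one pair $(J,\mu)$. This covers the non-antidominant modules of \cite{CD3}, whose irreducible subquotients were not determined there.

We then study the length. If $\F$ and $\Bbbk$ are not both of characteristic zero, it is finite if and only if $J(\theta)=I(\theta)$, and it then equals $2^{|I(\theta)|}$. This contains the main theorem of \cite{CD3}. In characteristic zero the answer is different. The length is always $2^{|J(\theta)|}$ if $\F$ is algebraic over $\Q$, and always finite if $\F$ has finite transcendence degree. For infinite transcendence degree we give a sufficient condition, which is also necessary for simply laced groups. We do not settle the remaining case of infinite transcendence degree for the other types.

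The proofs rest on one fact: if two submodules $N\subset N'$ have the same restriction to every proper parabolic subgroup's flag variety, then unipotent subgroups act locally nilpotently on $N'/N$. We establish it in three steps. (1) A finite difference identity for polynomial curves in unipotent groups replaces the averaging over finite subgroups used in \cite{CD3}. (2) This identity lets us move any element of $N'/N$ into any big cell. (3) Comparing several representatives of one element produces a Heisenberg group of difference operators, whose centre must act nilpotently. The identity in (1) is an algebraic form of the PET induction of Bergelson and Leibman \cite{BL,Le}. Its first consequence, the limit property in Corollary \ref{limit}, is due to Putman and Snowden, who proved it by other means. The form of our classification recalls that of Orlik and Strauch \cite{OS} for locally analytic representations. The modules built from derivations in Section 6 are modelled on local Weyl modules \cite{FL}.

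Section 2 fixes notation and develops the difference identity. Section 3 proves the nilpotence theorem, and Section 4 deduces the classification. Sections 5 and 6 deal with the length. Section 7 collects the results and some consequences.

\section{General setting}

Throughout, $\F$ is an infinite field, perfect if $\ch\F=2$, and $\Bbbk$ is an algebraically closed field. Perfectness is used only in Lemma \ref{two}. Let $G$ be a split connected reductive group over $\F$, with opposite Borel subgroups $B=TU$ and $B^-=TU^-$. Algebraic groups are identified with their $\F$-points. \emph{Generic} means belonging to a suitable nonempty Zariski open set.

Let $\alpha_i$ $(i\in I)$ be the simple roots, $\varepsilon_\alpha:\F\to U_\alpha$ the root subgroups, and $w_0$ the longest element of the Weyl group $W$. For $J\subset I$ let $P_J=L_JU_J$ be the standard parabolic subgroup, $U_J^-$ the opposite unipotent radical, and $w_J$ the longest element of $W_J$. We write $\Ind$ for induction by tensor product and $\fa(H)$ for the augmentation ideal of $\Bbbk H$. A group $H$ acts \emph{nilpotently} on $M$ if $\fa(H)^eM=0$ for some $e$. A $G$-module is \emph{polynomial} if $U$ acts nilpotently on it.

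Let $\theta:T\to\Bbbk^\times$ be any character, inflated to $B$, and put $(w\theta)(t)=\theta(\dot w^{-1}t\dot w)$. Let $\M(\theta)=\Ind_B^G\theta$, with generator ${\bf 1}_\theta$, and let $\M_J(\theta)$ be the analogous module for $L_J$. Thus $\M(\theta)=\Ind_{P_J}^G\M_J(\theta)$.

An element $\xi$ of $\Ind_{P_J}^GY=\bigoplus_{gP_J}gY$ has a finite support in $G/P_J$ and a component $\xi_J\in Y$ at the base point. For a submodule $N\subset\M(\theta)$ put $N_J=\{\xi_J\mid\xi\in N\}$. This is a submodule of $\M_J(\theta)$. We have $N\subset\Ind_{P_J}^GN_J$, and $(N_J)_K=N_K$ for $K\subset J$. We call $N'_J/N_J$ the \emph{$J$-face} of a subquotient $N'/N$. The subquotient is \emph{cuspidal} if its $J$-face vanishes for all $J\ne I$.

For $J\ne I$, a nonzero submodule of $\Ind_{P_J}^GY$ is infinite-dimensional and not polynomial. Indeed it contains a nonzero element supported in $U_J^-P_J/P_J$, and no such element is killed by $1-u$ for generic $u\in U_J^-$. Since $N'/N$ maps to $\Ind_{P_J}^G(N'_J/N_J)$, \emph{polynomial subquotients are cuspidal}.

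Put $\M^\circ=\Bbbk U\dot w_0{\bf 1}_\theta$ and $N^\circ=N\cap\M^\circ$. Let $\epsilon:\M^\circ\to\Bbbk$ be the sum of the coefficients. For each $\xi\in\M(\theta)$ we have $g\xi\in\M^\circ$ for generic $g$.

A map $f$ from $\F$ to a vector space has \emph{finite degree} if, for some $e$,
$$\sum_{\omega\in\{0,1\}^e}(-1)^{|\omega|}f(t+\omega\cdot h)=0\qquad(t\in\F,\ h\in\F^e).$$
If such a map vanishes outside a finite set, it is zero.

\begin{lemma}\label{char}
Consider characters $\F^\times\to K^\times$, where $K\supset\Bbbk$ is algebraically closed. Call them polynomial if they are products of embeddings $\F\to K$.

{\rm(i)} A character is polynomial if and only if it extends to a map of finite degree on $\F$.

{\rm(ii)} A polynomial character has a unique factorization into embeddings, provided that in characteristic $p$ no embedding is used $p$ times.

{\rm(iii)} If $\chi,\chi'$ are polynomial and $\chi\chi'$ is trivial, respectively $\Bbbk$-valued, then so is $\chi$.
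\end{lemma}

\begin{proof}
An extension of finite degree is multiplicative on all of $\F$. Every multiplicative map $\F\to K$ of finite degree is a product of ring homomorphisms \cite[Proposition 10.1]{DTV}. The converse is clear, so (i) holds.

A factorization as in (ii) is reached by repeatedly replacing $p$ equal factors $\sigma$ by the embedding $\sigma^p$. If it is $\sigma_1\cdots\sigma_n$, its $n$-th difference is $\sum_{\pi\in S_n}\prod_k\sigma_{\pi(k)}(h_k)$. This is a combination of distinct characters of $(\F^\times)^n$ with nonzero coefficients. It therefore determines $n$ and the multiset of the $\sigma_k$.

Finally, each factor of $\chi$, or in characteristic $p$ a Frobenius twist of it, occurs in the reduced factorization of $\chi\chi'$. This gives (iii), using (i) over $\Bbbk$.
\end{proof}

Put $\theta_i=\theta\circ\alpha_i^\vee$ and
$$I(\theta)=\{i\mid\theta_i=1\}\ \subset\ J(\theta)=\{i\mid\theta_i\text{ is polynomial}\}.$$
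For characters of $T$, write $\nu\le\mu$ if $(\mu/\nu)\circ\delta$ is polynomial for every dominant cocharacter $\delta$. The dominant cocharacters generate the cocharacter lattice. So this is a partial order, by Lemma \ref{char}(iii), and it is reversed by $w_0$.

In the next two statements, $H$ is one of $U$, $U_J$, $U_J^-$.

\begin{lemma}\label{pet}
Let $R$ be a polynomial ring over $\F$ and $\mathcal P\subset H(R[t])$ a finite set. There are $e\ge0$ and $q_\omega\in H(R[t,h_1,\dots,h_e])$, for $\omega\in\{0,1\}^e$, with the following properties.

{\rm(a)} $\sum_\omega(-1)^{|\omega|}q_\omega\,p(t+\omega\cdot h)=0$ in the group ring, for all $p\in\mathcal P$.

{\rm(b)} The value of $q_\omega$ at $h=0$ is independent of $\omega$. If $r\in H(R[t])$ is not in $\mathcal P\cdot H(R)$, the elements $q_\omega\,r(t+\omega\cdot h)$ are pairwise distinct.
\end{lemma}

\begin{proof}
For $\mathcal P=\varnothing$ take $e=0$ and $q_\omega=1$. Otherwise choose $q\in\mathcal P$ and put
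$$\mathcal P'=\{(q^{-1}p)(t),\ (q^{-1}p)(t+h_1)\mid p\in\mathcal P,\ q^{-1}p\notin H(R)\},$$
a system over $R[h_1]$. Suppose that $q'_{\omega'}$ work for $\mathcal P'$, in the variables $h'$. Set
$$q_{(\omega_1,\omega')}=q'_{\omega'}\,q(t+\omega_1h_1+\omega'\cdot h')^{-1}.$$
Then (a) and the first part of (b) are immediate. For $r$ as in (b), the elements $(q^{-1}r)(t)$ and $(q^{-1}r)(t+h_1)$ are distinct. Setting $h_1=0$ shows that neither lies in $\mathcal P'\cdot H(R[h_1])$. Each therefore gives $2^{e-1}$ distinct elements, and setting $h'=0$ separates the two families.

It remains to choose $q$ so that the process reaches the empty system. After one step every member depends on $t$. Fix a central series $H=H_1\supset H_2\supset\cdots$ with factors $\mathbb G_a$. For nonconstant $p$, let $l$ be maximal with $p(t)p(0)^{-1}\in H_l(R[t])$, and let $at^d$ be the leading term of its image in $H_l/H_{l+1}$. Call $(l,d,a)$ the class of $p$ and $(-l,d)$ its weight, and order weights lexicographically. Translating $t$ does not change the class.

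Choose $q$ of least weight. Multiplication by $q^{-1}$ preserves the classes of larger weight. In the weight of $q$ it subtracts the leading coefficient of $q$, and the members of the class of $q$ become constant or drop in weight. So the number of classes in the weight of $q$ decreases, and the numbers in larger weights are unchanged. As the weights are well ordered, this can happen only finitely often.
\end{proof}

\begin{Cor}\label{limit}
Let $\Xi(t)=\sum_jp_j(t)y_j$, where $p_j\in H(\F[t])$ and the $y_j$ lie in an $H$-module. Let $Y$ be the submodule generated by the $\Xi(t)$ with $t\ne0$. Then $\Xi(0)\in Y$. Moreover $\phi\circ\Xi$ has finite degree for every $H$-invariant linear map $\phi$ on $Y$.
\end{Cor}

\begin{proof}
We have $\sum_\omega(-1)^{|\omega|}q_\omega\Xi(t+\omega\cdot h)=0$ for all $t$ and $h$. Take $t=0$ and $h$ generic for the first assertion. Apply $\phi$ for the second.
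\end{proof}

\begin{lemma}\label{weight}
{\rm(i)} Let $Y\subset\M^\circ$ be a $B$-submodule, and let $B$ act on a field $K\supset\Bbbk$ through a character $\nu$ of $T$. If there is a nonzero $B$-map $\phi:Y\to K$, then $w_0\theta\le\nu$. If $\nu=w_0\theta$, then $Y=\M^\circ$.

{\rm(ii)} $\M(\theta)$ has a unique maximal submodule.
\end{lemma}

\begin{proof}
For $\xi\in\M^\circ$ and dominant $\delta$, the family $\Xi(t)=(w_0\theta)(\delta(t))^{-1}\delta(t)\xi$ extends to $t=0$ and has the form in Corollary \ref{limit}. If $\delta$ is strictly dominant, then $\Xi(0)=\epsilon(\xi)\dot w_0{\bf 1}_\theta$.

For (i) take $\xi$ with $\phi(\xi)\ne0$. The map $\phi\circ\Xi$ has finite degree and equals $\phi(\xi)\,(\nu/w_0\theta)\circ\delta$ on $\F^\times$. So $w_0\theta\le\nu$. If $\nu=w_0\theta$, this map is constant, so $\Xi(0)\ne0$ and $\dot w_0{\bf 1}_\theta\in Y$.

For (ii), $\epsilon$ vanishes on $N^\circ$ for every proper submodule $N$. So each $\xi\in N$ satisfies $\epsilon(g\xi)=0$ for generic $g$. This condition is linear in $\xi$ and fails for ${\bf 1}_\theta$.
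\end{proof}

We write $V(\theta)$ and $V_J(\theta)$ for the irreducible quotients of $\M(\theta)$ and $\M_J(\theta)$.

\begin{lemma}\label{generic}
If $\xi\in\M^\circ$ and $\Omega\subset G$ is nonempty and open, then $\xi\in\sum_{g\in\Omega}\Bbbk B\,g\xi$.
\end{lemma}

\begin{proof}
Fix $i\in I$ and a finite set $C\subset\F$. We first show that
\begin{equation}\label{onestep}
\xi\in\sum_{c\notin C}\Bbbk B\,\varepsilon_{-\alpha_i}(c)\xi.
\end{equation}
Write $\xi=\sum_jc_jv_j\varepsilon_{\alpha_i}(a_j)\dot w_0{\bf 1}_\theta$ with $v_j\in U_{\{i\}}$, and put $\chi=(s_iw_0\theta)\circ\alpha_i^\vee$. For $z=(x,t)$ let $l_j(z)=x+ta_j$ and $d=x\prod_jl_j$. A computation in $SL_2$ gives, for $d(z)\ne0$,
$$\chi(x)\,\varepsilon_{-\alpha_i}(t/x)\,\xi=\sum_jc_j\,\chi(l_j(z))\,r_j(z)\,\dot w_0{\bf 1}_\theta,\qquad r_j\in U(\F[z,d^{-1}]).$$
For strictly dominant $\delta$ and large $n$, the elements $p_j=\delta(d^n)r_j\delta(d^n)^{-1}$ lie in $U(\F[z])$. Set $\chi(0)=0$ and
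$$\Xi(z)=\sum_jc_j\chi(l_j(z))p_j(z)\dot w_0{\bf 1}_\theta.$$
Then $\Xi(1,0)=\xi$, and $\Xi(z)\in\Bbbk T\,\varepsilon_{-\alpha_i}(t/x)\xi$ whenever $d(z)\ne0$.

The factor $\chi(l_j(z))$ is constant in the direction $\kappa_j=(a_j,-1)$. Apply Lemma \ref{pet} along the line $z+s\kappa_j$, with $z$ adjoined to $R$, and put $s=0$. This gives a difference operator that kills the $j$-th term of $\Xi$. It turns every other term into finitely many terms of the same shape, with $l_{j'}$ changed by a constant. Do this for each $j$ in turn, adjoining the earlier variables $h_k$ to $R$. We obtain an identity
$$\sum_\omega(-1)^{|\omega|}\,q_\omega(z,h)\;\Xi\Big(z+\sum_k\omega_kh_k\kappa_{j(k)}\Big)=0,\qquad q_\omega(z,h)\in U.$$
Take $z=(1,0)$ and $h$ generic. For $\omega\ne0$ the argument of $\Xi$ satisfies $d\ne0$. Its ratio $t/x$ is a nonconstant function of $h$, so it avoids $C$. This proves (\ref{onestep}).

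For a reduced word $(i_1,\dots,i_m)$ of $w_0$, the products $\varepsilon_{-\alpha_{i_1}}(c_1)\cdots\varepsilon_{-\alpha_{i_m}}(c_m)$ are dense in $U^-$. Hence they lie in $B\Omega$ for generic $(c_k)$. Apply (\ref{onestep}) to choose $c_m,c_{m-1},\dots,c_1$ successively. At each stage exclude the finitely many values that leave $\M^\circ$ or cannot be completed to such a generic tuple.
\end{proof}

\begin{lemma}\label{local}
Let $N\subset\M(\theta)$ be a submodule, $Y$ an $L_J$-module and $\iota:N\to\Ind_{P_J}^GY$ a $G$-map. Then $\xi\mapsto\iota(\xi)_J$ factors through $N_J$.
\end{lemma}

\begin{proof}
Suppose that $\xi_J=0$ and $\iota(\xi)_J\ne0$. Every $P_J$-orbit in $G/P_J$ meets $U_J^-P_J/P_J$. After translating by a generic element of $P_J$, we may therefore write
$$\xi=\sum_ju_j\xi_j,\qquad\iota(\xi)=y_0+\sum_ju_jy_j,$$
with $1\ne u_j\in U_J^-$, $\xi_j\in\M_J(\theta)$, $y_j\in Y$ and $y_0\ne0$.

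Let $\delta$ be a central cocharacter of $L_J$ with positive weights on $U_J^-$. Apply Lemma \ref{pet} to the nonconstant curves $p_j(t)=\delta(t)u_j\delta(t)^{-1}$. With $t_\omega=t+\omega\cdot h$, the element
$$D=\sum_\omega(-1)^{|\omega|}\theta(\delta(t_\omega))^{-1}q_\omega\,\delta(t_\omega)\in\Bbbk G$$
kills $\xi$. By (b), for generic $(t,h)$ the element $q_0$ differs from the other $q_\omega$ and from all $q_\omega p_j(t_\omega)$. So $D\iota(\xi)$ has a nonzero component at $q_0P_J$, a contradiction.
\end{proof}

\section{The cuspidal subquotients}

This section is devoted to the following result.

\begin{theorem}\label{key}
Every finitely generated submodule of a cuspidal subquotient of $\M(\theta)$ is polynomial.
\end{theorem}

We need four lemmas. The first one supplies representatives in good position.

\begin{lemma}\label{cell}
If $N'/N$ is cuspidal, then $N'=N+N'^\circ$.
\end{lemma}

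Let $\gamma$ be the highest root of a simple factor of $G$. Let $P$ be the standard parabolic subgroup whose radical $H$ is generated by the $U_\alpha$ with $\langle\alpha,\gamma^\vee\rangle>0$. Put $Z=U_\gamma$ and $z=\varepsilon_\gamma$. The commutator relations identify $H$ with $V\times\F$, where
$$(v,y)(v',y')=(v+v',\,y+y'+b(v,v'))$$
for a bilinear form $b$ on $V$. For $h=(v,y)$ put
$$h(t)=\gamma^\vee(t)h\gamma^\vee(t)^{-1}=(tv,t^2y),\qquad c(h)=b(v,v)-2y.$$

The group $H(\F[t])\rtimes\F$ acts on the maps $\zeta$ from $\F$ to any $H$-module, with $\F$ acting by translation. Define
$$(a^h(s)\zeta)(t)=h(t)h(t+s)^{-1}\zeta(t+s).$$
Then $A^h=\{a^h(s)\mid s\in\F\}$ is a group, and it fixes every map $t\mapsto h(t)m$. From $h(t)h(t+s)^{-1}=h(s)^{-1}z(ts\,c(h))$ one gets
\begin{equation}\label{comm}
a^h(s)\,a^{h'}(s')=a^{h'}(s')\,a^h(s)\,z\big(ss'c(h^{-1}h')\big).
\end{equation}

Let $\mathcal H$ be the group generated by $Z$ and all $A^h$. Then $Z$ is central in $\mathcal H$. For each $h$, conjugation permutes the commuting subgroups $A^h_x=\{a^h(s)z(sx)\mid s\in\F\}$, $x\in\F$. Let $S\subset H$ be finite. A vector in an $\mathcal H$-module has \emph{type} $(S,n)$ if it is a sum $\sum_{h\in S}\zeta_h$ in which $\zeta_h$ is killed by a product of $n$ ideals of the form $\fa(A^h_x)$. If $\zeta$ has type $(S,n)$ and $a\in\mathcal H$, then $(1-a)\zeta$ has type $(S,2n)$.

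\begin{lemma}\label{heis}
Let $S_0,\dots,S_r\subset H$ be finite. Suppose that every choice of elements $h_k\in S_k$ contains two with $c(h_k^{-1}h_l)\ne0$. Then a vector having all the types $(S_k,n)$ is killed by $\fa(Z)^e$, where $e$ depends only on $n$ and $\sum_k|S_k|$.
\end{lemma}

\begin{lemma}\label{two}
Suppose that $c$ vanishes identically. Then $\mathcal H$ is commutative, and $G/P$ is the projective space of a symplectic space $\mathcal V$. If $x_1,\dots,x_{2n}\in G/P$ come from a basis of $\mathcal V$, then for generic $g$ we have $gx_k=h_k\dot w_0P$ with $h_k\in H$, and the group generated by the $A^{h_k}$ contains $Z$.
\end{lemma}

\begin{lemma}\label{short}
A $G$-module on which all long root subgroups act nilpotently is polynomial. Here the roots of a simply laced factor count as long.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{key}]
Let $m$ be an element of a cuspidal subquotient $N'/N$. Since $w_0\gamma=-\gamma$, the image of the big cell in $G/P$ is $H\dot w_0P/P$. This is the set of points opposite to the base point. Lemma \ref{cell}, applied to the translates of $m$, therefore gives:

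\smallskip
\noindent$(*)$ \emph{for each $x\in G/P$, the class $m$ has a representative whose support in $G/P$ consists of points opposite to $x$.}
\smallskip

Let $\xi_0,\dots,\xi_r$ be representatives of $m$, to be specified below. For generic $g$ we can write $g\xi_k=\sum_{h\in S_k}h\,y_{k,h}$, with $S_k\subset H$ and $y_{k,h}$ supported over $\dot w_0P$. The element $\gamma^\vee(t)$ acts on each $y_{k,h}$ by the scalar $\theta(\gamma^\vee(t))^{-1}$. Hence the map
$$\zeta(t)=\sum_{h\in S_k}h(t)\,y_{k,h}\ \bmod N$$
does not depend on $k$; at $t=0$ this follows from Corollary \ref{limit}. It has type $(S_k,1)$ for every $k$, and $\zeta(1)=gm$. We claim that the $\xi_k$ can be chosen so that $\fa(Z)^e\zeta=0$ for generic $g$, with $e$ independent of $g$.

\emph{Case 1: $c\ne0$.} Take any $\xi_0$. For each point $x$ in its support take a representative as in $(*)$. Opposite pairs form a dense $G$-orbit in $(G/P)^2$. So for generic $g$ the hypothesis of Lemma \ref{heis} holds, and the claim follows.

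\emph{Case 2: $c=0$.} Now $(*)$ says that $m$ has a representative avoiding any given hyperplane. Start with any $\xi_0$. For each linearly independent tuple of fewer than $2n$ points in the supports chosen so far, add a representative avoiding a hyperplane through the tuple. After $2n-1$ rounds, every choice of one point from each support contains a basis. For generic $g$, Lemma \ref{two} then gives $\fa(Z)\subset\sum_k\fa(A^{h_k})$, as ideals of $\Bbbk\mathcal H$, for every $(h_k)\in\prod_kS_k$. Expanding the product over all these tuples gives
$$\fa(Z)^{\prod|S_k|}\subset\prod_{(h_k)}\sum_k\fa(A^{h_k})\subset\sum_k\prod_{h\in S_k}\fa(A^h).$$
Indeed, a monomial that omitted some $h_k\in S_k$ for every $k$ would take no factor from the tuple $(h_k)$. The right side kills $\zeta$, which proves the claim.

Thus $\fa(Z)^egm=0$ for generic $g$. By Lemmas \ref{cell} and \ref{generic}, these elements $gm$ generate $\Bbbk Gm$ as a $B$-module. As $B$ normalizes $Z$, we get $\fa(Z)^e\,\Bbbk Gm=0$. This holds for each simple factor, so Lemma \ref{short} finishes the proof.
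\end{proof}

We now prove the four lemmas.

\begin{proof}[Proof of Lemma \ref{cell}]
Let $\xi\in N'$. Let $w$ be of minimal length such that the support of $\xi$ meets $B\dot wB/B$, and suppose that $w\ne w_0$. Put $J=\{i\mid ws_i<w\}\ne I$ and write $w=xw_J$. Consider a set $u\dot xP_J/B$, with $u\in U$, that meets the support. Its points outside $B\dot wB/B$ lie in cells of smaller length. It suffices to find $\eta\in N$ that agrees with $\xi$ on this set and is otherwise supported in cells of length $>\ell(w)$. Finitely many such subtractions then move $\xi$ into $\M^\circ$.

We may take $u=1$. The element $\xi_0=(\dot x^{-1}\xi)_J$ lies in $N'_J=N_J$ and is supported in the big cell of $L_J$. Choose $\eta_0\in N$ with $(\eta_0)_J=\xi_0$.

Let $y\notin P_J/B$ be a point in the support of $\eta_0$. Then $y\in P_J\dot vB/B$, where $v\ne1$ is minimal in $W_Jv$. A reduced word for $v$ starts with some $s_i$, $i\notin J$, and $ws_i>w$. So $B\dot wB\dot vB\subset B\dot xP_J\dot vB$ contains a cell of length $>\ell(w)$. The union of the cells of length $>\ell(w)$ is open. Hence it contains $\dot xpy$ for generic $p\in P_J$.

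By Lemma \ref{generic} for $L_J$, we can write $\xi_0=\sum_kc_kb_kp_k\xi_0$, where $b_k\in B\cap L_J$ and the $p_k\in P_J$ are generic in this sense for all such $y$. Since $\dot xb_k\dot x^{-1}\in B$, the element $\eta=\sum_kc_k\dot xb_kp_k\eta_0$ has the required properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{heis}]
Let $c(h^{-1}h')\ne0$. Suppose first that $\zeta$ is fixed by $A^h_x$ and killed by $\prod_{i=1}^n\fa(A^{h'}_{x_i})$. Choose $s_1,\dots,s_n$ with all nonempty subsums nonzero, and put $b_i=a^{h'}(s_i)z(s_ix_i)$. Expanding $\prod_i(1-b_i)\zeta=0$ and using (\ref{comm}), we write $\zeta$ as a sum of $2^n-1$ vectors, each fixed by some $A^h_{x'}$ with $x'\ne x$. So $\zeta$ is killed by the product of the corresponding ideals $\fa(A^h_{x'})$. On $\Bbbk Z\zeta$ the element $a^h(s)z(sx')$ acts as $z(s(x'-x))$. Therefore $\fa(Z)^{2^n-1}\zeta=0$.

Next let $\zeta$ have types $(\{h\},m)$ and $(\{h'\},n)$. We use induction on $m$. Let $\fa(A^h_x)$ be one of the $m$ factors. For $a\in A^h_x$, the vector $(1-a)\zeta$ has types $(\{h\},m-1)$ and $(\{h'\},2n)$. So it is killed by $\fa(Z)^{e'}$, with $e'$ independent of $a$. Modulo the submodule annihilated by $\fa(Z)^{e'}$, the vector $\zeta$ is fixed by $A^h_x$, and the first paragraph applies. This proves the lemma when all $S_k$ are singletons.

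In general we use induction on $\sum_k|S_k|$. Suppose $|S_k|\ge2$, choose $h\in S_k$, and let $\prod_i\fa(A^h_{x_i})$ kill $\zeta_h$. For $a_i\in A^h_{x_i}$, the vector $\prod_i(1-a_i)\zeta$ has type $(S_k\setminus\{h\},2^nn)$ and all the types $(S_l,2^nn)$, $l\ne k$. So it is killed by a fixed power $\fa(Z)^{e'}$. Modulo the annihilator of that power, $\zeta$ has type $(\{h\},n)$. The induction hypothesis applies again, with $\{h\}$ in place of $S_k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{two}]
If $c=0$, then $\ch\F=2$ and $b$ is alternating, so $H$ is commutative. So is $\mathcal H$, by (\ref{comm}). A long root $\alpha$ with $\langle\alpha,\gamma^\vee\rangle=1$ would give $[U_\alpha,U_{\gamma-\alpha}]=Z$. So there is no such root, and the factor has type $C_n$ with $n\ge1$.

Write $\mathcal V=\F e\oplus V\oplus\F f$, where $e,f$ is a hyperbolic pair orthogonal to $V$ and $P$ stabilizes $\F e$. Choose a quadratic form $\psi$ whose polar form is the symplectic form, with $\psi(e)=\psi(f)=0$. For $h\in H$, write $hf\equiv f+v\pmod{\F e}$ with $v\in V$, and put $y=\psi(hf)$. In the coordinates $(v,y)$ the group law is addition, and $h(t)=(tv,t^2y)$.

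Let $h_k=(v_k,y_k)$, and write $e=\sum_ks_k\,h_kf$. Then $\sum_ks_k=0$ and $\sum_ks_kv_k=0$. Hence, for all $s\in\F$,
$$\prod_ka^{h_k}(ss_k)=z\Big(s^2\sum_ks_k^2y_k\Big).$$
Let $\psi'$ be the quadratic form with the same polar form that vanishes on the basis $h_kf$. As $\psi+\psi'$ is additive, $\sum_ks_k^2y_k=(\psi+\psi')(e)=\psi'(e)$. Up to a scalar, $\psi'$ is the translate by $g$ of a fixed nonzero form. So $\psi'(e)\ne0$ for generic $g$. Since $\F$ is perfect, the displayed elements fill $Z$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{short}]
Suppose a group has a central series in which each term is generated, modulo the next, by finitely many nilpotently acting subgroups. Then the group acts nilpotently. Indeed the last nontrivial term $C$ is central and acts nilpotently, and we pass to the quotients $\fa(C)^kM/\fa(C)^{k+1}M$. So it suffices to treat the short root subgroups.

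Every short root is conjugate to $\alpha+\beta$, where $\alpha$ and $\beta$ are adjacent simple roots, $\alpha$ short and $\beta$ long. Let $H'$ be generated by the $U_{\beta+k\alpha}$. In type $G_2$ include the central long root subgroup $U_{2\beta+3\alpha}$, and work modulo it. Then $H'$ becomes commutative, and
$$\varepsilon_\alpha(s)\varepsilon_\beta(t)\varepsilon_\alpha(-s)\equiv\prod_k\varepsilon_{\beta+k\alpha}(\pm s^kt).$$
By Vandermonde, four conjugates of $U_\beta$ generate it. So $H'\supset U_{\alpha+\beta}$ acts nilpotently.
\end{proof}

\section{The irreducible subquotients}

For a character $\mu$ of $T$ and $J\subset J(\mu)$, put
$$Q_J(\mu)=\Ind_{P_J}^GV_J(\mu),\qquad E_J(\mu)=\operatorname{soc}Q_J(\mu).$$

\begin{theorem}\label{class}
Any two nonzero submodules of $Q_J(\mu)$ intersect nontrivially, so $E_J(\mu)$ is irreducible or zero. Every irreducible subquotient of $\M(\theta)$ is isomorphic to $E_J(\mu)$ for exactly one pair $(J,\mu)$ with $J\subset J(\mu)$. This pair satisfies $\mu\le\theta$.
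\end{theorem}

The cuspidal case is the content of the next lemma.

\begin{lemma}\label{findim}
{\rm(i)} $V(\mu)$ is polynomial if and only if $J(\mu)=I$. In that case it is finite-dimensional, and it determines $\mu$.

{\rm(ii)} An irreducible cuspidal subquotient $N'/N$ of $\M(\theta)$ is isomorphic to some $V(\mu)$ with $J(\mu)=I$ and $w_0\theta\le\mu\le\theta$. If $\mu=\theta$, then $N'=\M(\theta)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{class}]
Let $N'/N$ be irreducible. We may assume that $N'$ is cyclic. Then $N'_J$ is finitely generated, since a generator of $N'$ has finite support in $G/P_J$. Choose $J$ minimal with $N_J\ne N'_J$. The $J$-face has an irreducible quotient, which is a cuspidal subquotient of $\M_J(\theta)$. By Lemma \ref{findim} for $L_J$ it is some $V_J(\mu)$, with $J\subset J(\mu)$ and $\mu\le\theta$. The resulting map $N'/N\to Q_J(\mu)$ is nonzero, hence injective.

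Now write $Q_J(\mu)=\M(\mu)/R$, and let $i\in J\setminus K$. As $V_J(\mu)$ is finite-dimensional, $R$ contains a nonzero element supported in $P_{\{i\}}/B$. After a translation its support contains $B$. Since $P_{\{i\}}\cap P_K=B$, we get $R_K=\M_K(\mu)$. So a nonzero submodule $E\subset Q_J(\mu)$ has zero $K$-face unless $K\supset J$. Its $J$-face is $V_J(\mu)$.

By Lemma \ref{local}, a nonzero map $E\to Q_K(\nu)$ induces a nonzero map from the $K$-face of $E$ to $V_K(\nu)$. If $E$ embeds in both $Q_J(\mu)$ and $Q_K(\nu)$, we obtain $J=K$ by symmetry, and then $\mu=\nu$.

Finally, suppose that $E_1\oplus E_2\subset Q_J(\mu)$ with both summands nonzero. The projection onto $E_1$ induces an endomorphism of $V_J(\mu)$. It is the identity when computed on $E_1$ and zero when computed on $E_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{findim}]
We first show that, for a $U$-fixed vector $v$ in a polynomial module,
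\begin{equation}\label{hw}
\Bbbk Gv=\Bbbk B^-v.
\end{equation}
For $g\in G$, the function $u\mapsto ugv \bmod \Bbbk B^-v$ on $U$ has finite degree in each root coordinate. It vanishes on the nonempty open set where $ug\in B^-U$. Freeing one coordinate at a time, we see that it vanishes identically.

(i) Suppose $V(\mu)$ is polynomial, and let $v$ be the image of ${\bf 1}_\mu$. Its $U^-$-coinvariants are nonzero, and by (\ref{hw}) they form a line of weight $\mu$. Let $\phi$ be the corresponding functional, with $\phi(v)=1$. For a suitable $\dot s_i$ we have $\phi(\varepsilon_{\alpha_i}(t)\dot s_iv)=\mu_i(t)$ for $t\ne0$. So $\mu_i$ is polynomial by Lemma \ref{char}.

Conversely, let $J(\mu)=I$, and let $\tilde G$ be the simply connected cover of the derived group. The restriction of $\M(\mu)$ to $\tilde G$ is the induced module for $\tilde G$, and its unique maximal submodule is $T$-stable. So we may assume that $G=\tilde G$. Then $\mu=\prod_\sigma\sigma\circ\lambda_\sigma$, a finite product over embeddings, with dominant weights $\lambda_\sigma$. Let $\Delta(\lambda)^\sigma$ be the Weyl module over $\Bbbk$, with $G$ acting through $\sigma$. The module $\bigotimes_\sigma\Delta(\lambda_\sigma)^\sigma$ is finite-dimensional and polynomial, and it has a $B$-eigenvector of weight $\mu$. So $V(\mu)$ is a subquotient of it.

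(ii) By Theorem \ref{key}, $M=N'/N$ is polynomial. By Lemma \ref{cell}, $M=N'^\circ/N^\circ$ as a $B$-module. Choose $0\ne v\in M^U$. By (\ref{hw}), the nonzero module of $U^-$-coinvariants of $M$ is a quotient of $\Bbbk Tv$. So there is a $B^-$-map $\phi:M\to K$ with $\phi(v)\ne0$, where $K\supset\Bbbk$ is a field on which $T$ acts by a character $\mu$.

Lemma \ref{weight}, applied to the restriction of $\phi$ to $\Bbbk Tv$, gives $w_0\theta\le\mu$. Applied to $\phi\circ\dot w_0^{-1}$, it gives $w_0\theta\le w_0\mu$, that is, $\mu\le\theta$. It also gives $N'=\M(\theta)$ if $\mu=\theta$. By Lemma \ref{char}(iii), $\mu$ takes its values in $\Bbbk$.

For $t\in T$ put $v'=(t-\mu(t))v$. Then $\phi$ vanishes on $\Bbbk B^-v'=\Bbbk Gv'$, so $v'=0$. Thus $M\cong V(\mu)$, and $J(\mu)=I$ by (i).
\end{proof}

\section{The cross characteristic and the natural characteristic $p$}

\begin{theorem}\label{charp}
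Suppose that $\F$ and $\Bbbk$ are not both of characteristic zero. Then $\M(\theta)$ has finite length if and only if $J(\theta)=I(\theta)$. In that case its composition factors are the $E_J(\theta)$ with $J\subset I(\theta)$, each occurring once.
\end{theorem}

Call $J\subset I$ \emph{good} if every irreducible cuspidal subquotient $N'/N$ of $\M_J(\theta)$ has $N'=\M_J(\theta)$. The next two statements hold in all characteristics.

\begin{Prop}\label{good}
If all subsets of $J(\theta)$ are good, then $\M(\theta)$ has length $2^{|J(\theta)|}$. Its composition factors are the $E_J(\theta)$ with $J\subset J(\theta)$.
\end{Prop}

\begin{lemma}\label{big}
Let $\tilde G_J$ be the simply connected cover of the derived group of $L_J$. If $\M_J(\theta)$ has polynomial $\tilde G_J$-quotients of arbitrarily large dimension, then $\M(\theta)$ has infinite length.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{charp}]
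If $J\subset I(\theta)$, then $w_J\theta=\theta$. Lemma \ref{findim}(ii) for $L_J$ then forces $\mu=\theta$, so $J$ is good. Proposition \ref{good} settles the case $J(\theta)=I(\theta)$.

Otherwise $\theta_i=\sigma_1\cdots\sigma_n$ for some $i$, with $n\ge1$. Then both fields have characteristic $p>0$. For each $k$ there is an embedding $\tau$ with $\tau^{p^k}=\sigma_1$. Consider the $SL_2(\F)$-module
$$\Delta(p^k)^\tau\otimes\Delta(1)^{\sigma_2}\otimes\cdots\otimes\Delta(1)^{\sigma_n}.$$
The tensor product of the highest weight vectors has weight $\theta_i$. Taking highest weight coefficients in the last $n-1$ factors maps its $U^-$-span onto $\Delta(p^k)$. So it generates a quotient of $\M_{\{i\}}(\theta)$ of dimension greater than $p^k$, and Lemma \ref{big} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{good}]
Put $K=J(\theta)$. We prove by induction on $|I|$ that the conclusion holds and that every subset of $I$ is good. The proper subsets are good by induction.

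Let $N\subsetneq N'$, and let $J$ be minimal with $N_J\ne N'_J$. Any irreducible subquotient of this $J$-face is cuspidal. If $J$ is good, it follows that $N'_J=\M_J(\theta)\ne N_J$, and that $J\subset K$ by Lemma \ref{findim}. In a chain of submodules this can happen only once for each $J$. So a chain has at most $2^{|K|}$ non-cuspidal steps. If $I$ is good, it has at most $2^{|K|}$ steps in all. The quotients $Q_J(\theta)$, $J\subset K$, then have nonzero socles, which are pairwise non-isomorphic by Theorem \ref{class}. This gives the conclusion.

It remains to show that $I$ is good when $K\ne I$. Inducing a composition series of $\M_K(\theta)$ gives a chain with $2^{|K|}$ steps $X=\Ind_{P_K}^GE$. Every nonzero submodule of $X$ has $K$-face $E$, and so is not cuspidal. By the bound above, every proper quotient of $X$ is cuspidal.

Suppose that $X$ is reducible. Being cyclic, it then has an irreducible cuspidal quotient, which is finite-dimensional and polynomial. By Frobenius reciprocity $E$ embeds in this quotient as a $P_K$-module. The only finite-dimensional composition factor of $\M_K(\theta)$ is $V_K(\theta)$. So the quotient is $V(\theta)$, contradicting $K\ne I$. Hence all the $X$ are irreducible. None of them is polynomial, so $\M(\theta)$ has no irreducible cuspidal subquotient.
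\end{proof}

\begin{proof}[Proof of Lemma \ref{big}]
The largest $\tilde G_J$-quotient of $\M_J(\theta)$ killed by $\fa(U\cap L_J)^e$ is an $L_J$-module. Its irreducible subquotients are finite-dimensional by Lemma \ref{findim}. If $\M_J(\theta)$ had finite length, the dimensions of these quotients would be bounded. So it has infinite length, and $\Ind_{P_J}^G$ is exact and faithful.
\end{proof}

\section{The natural characteristic zero}

In this section $\ch\F=\ch\Bbbk=0$. On the maximal torus of $\tilde G_{J(\theta)}$ we can write $\theta=\prod_\sigma\sigma\circ\lambda_\sigma$ in a unique way, with dominant weights $\lambda_\sigma$. We say that $\theta$ is \emph{minuscule} if $\langle\lambda_\sigma,\beta^\vee\rangle\le1$ for all $\sigma$ and all roots $\beta$ of $L_{J(\theta)}$.

\begin{theorem}\label{zero}
{\rm(i)} If $\F$ has finite transcendence degree over $\Q$, then $\M(\theta)$ has finite length.

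{\rm(ii)} If $\F$ is algebraic over $\Q$, or if $\theta$ is minuscule, then the composition factors of $\M(\theta)$ are the $E_J(\theta)$ with $J\subset J(\theta)$, each occurring once.

{\rm(iii)} If $\F$ has infinite transcendence degree, $L_{J(\theta)}$ is simply laced and $\theta$ is not minuscule, then $\M(\theta)$ has infinite length.
\end{theorem}

Let $\mathfrak u$ be the Lie algebra of $U$, regarded as a Lie algebra over $\Q$. Let $\mathcal U=\bigoplus_n\mathcal U_n$ be the enveloping algebra of $\mathfrak u\otimes_\Q\Bbbk$, graded by the sum $\delta$ of the positive coroots. Let $T$ act on $\mathcal U$ by the adjoint action twisted by $w_0\theta$. The rule $u\dot w_0{\bf 1}_\theta\mapsto\exp(\log u)$ defines a $T$-map $\M^\circ\to\prod_n\mathcal U_n$, written $\xi\mapsto(\xi^{(n)})$. Put $N^{(n)}=\{\xi^{(n)}\mid\xi\in N^\circ\}$.

As a $T$-module, $\mathcal U_n$ is a quotient of a finite sum of twists by $w_0\theta$ of algebras
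$$C=(\F\otimes_\Q\Bbbk)^{\otimes k}.$$
Here $t$ acts on $C$ as multiplication by $\beta_1(t)\otimes\cdots\otimes\beta_k(t)$, for certain positive roots $\beta_j$. Let $\Lambda\subset C$ be the subalgebra generated by these elements.

\begin{lemma}\label{linear}
Let $M=N'/N$ be cuspidal. Then $M\to\prod_nN'^{(n)}/N^{(n)}$ is injective, and each component is surjective. The support of $M$ as a $\Bbbk T$-module lies in the finite set $\{\nu\mid w_0\theta\le\nu\le\theta\}$. Moreover $\fa(U)^{e}M=0$ for an integer $e=e(\theta)$ independent of $M$.
\end{lemma}

\begin{lemma}\label{noeth}
$C$ is integral over $\Lambda$, and each $\Bbbk$-point $\fm$ of $\Lambda$ has finitely many preimages. If $\F$ has finite transcendence degree, then $C_\fm$ is a noetherian $\Lambda_\fm$-module.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{zero}]
(i) Let $N'/N$ be cuspidal. Each $N'^{(n)}/N^{(n)}$ is supported at finitely many $\Bbbk$-points. Its localizations are noetherian by Lemma \ref{noeth}, so it is finite-dimensional. Only finitely many of these modules are nonzero, since $\delta(2)$ acts on them by distinct scalars. So every cuspidal subquotient is finite-dimensional.

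By induction $\M_J(\theta)$ has finite length for $J\ne I$. In a monotone sequence of submodules, the $N_J$ with $J\ne I$ are therefore eventually constant. For such a tail, the union modulo the intersection is killed by $\fa(U)^{e(\theta)}$. It is thus cuspidal, and so finite-dimensional. Both chain conditions follow.

(ii) By Proposition \ref{good} we must show that each $J\subset J(\theta)$ is good. Passing to $\tilde G_J$, we may assume that $G$ is semisimple and simply connected and that $J=J(\theta)=I$. Let $M=N'/N\cong V(\mu)$ be cuspidal, with $\mu=\prod_\sigma\sigma\circ\mu_\sigma$. By Lemma \ref{findim} it suffices to prove that $\mu=\theta$.

The weight $w_0\mu$ lies in the support of some $\mathcal U_n$. By Lemma \ref{noeth}, $w_0\mu/w_0\theta$ is a product of characters $\sigma\circ\beta$ with $\beta>0$. So each $\lambda_\sigma-\mu_\sigma$ is a sum of positive roots. If $\theta$ is minuscule, then $\lambda_\sigma$ is minimal among dominant weights, and $\mu=\theta$.

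Now let $\F$ be algebraic. Let $\phi$ be the $U$-invariant functional on $M$, of weight $w_0\mu$. By Lemma \ref{linear} it is induced by a $T$-eigenfunctional on some $N'^{(n)}$. The image of $\Bbbk T$ in $\operatorname{End}\mathcal U_n$ is a union of finite products of copies of $\Bbbk$, so all its modules are flat. Hence $\phi$ extends to an eigenfunctional on $\mathcal U_n$. An eigenfunctional on $C$ is a finite combination of points $\sigma_1\otimes\cdots\otimes\sigma_k$, because every quotient of $C$ is reduced.

Choose a finite set $S$ of embeddings containing all those that occur so far. Then $G$ is Zariski dense in $\mathbf G=\prod_{\sigma\in S}G(\Bbbk)$, and $u\mapsto\phi((u\dot w_0{\bf 1}_\theta)^{(n)})$ extends to a regular function $f$ on the corresponding unipotent group. The formula $f(u\dot w_0b)=f(u)\theta(b)$ extends $f$ to a rational function on $\mathbf G$. For $\xi=\sum_jc_jg_j{\bf 1}_\theta\in N'\setminus N$ and generic $g\in G$,
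$$\sum_jc_jf(gg_j)=\phi(g\xi).$$
The right side is a nonzero matrix coefficient of the irreducible $\mathbf G$-module $\bigotimes_\sigma\Delta(\mu_\sigma)$. By density the identity holds between rational functions on $\mathbf G$.

The Casimir operator of the factor $\sigma$ is bi-invariant. Let $\rho$ be the half sum of the positive roots. As $f$ is a highest weight vector for right translation, this operator acts on the left side by $(\lambda_\sigma,\lambda_\sigma+2\rho)$. It acts on the right side by $(\mu_\sigma,\mu_\sigma+2\rho)$. Thus $(\lambda_\sigma-\mu_\sigma,\lambda_\sigma+\mu_\sigma+2\rho)=0$, which forces $\mu_\sigma=\lambda_\sigma$.

(iii) We work in $\tilde G=\tilde G_{J(\theta)}$, and let $\mathfrak g$ be its Lie algebra over $\Bbbk$. Choose $\lambda=\lambda_\sigma$ and a positive root $\beta$ of least height with $\langle\lambda,\beta^\vee\rangle\ge2$. Minimality implies that $\lambda-\beta$ is dominant. The multiplicity of $\Delta(\lambda-\beta)$ in $\mathfrak g\otimes\Delta(\lambda)$ is the dimension of the subspace of $\mathfrak g_{-\beta}$ killed by all $(\operatorname{ad}e_i)^{\langle\lambda,\alpha_i^\vee\rangle+1}$ \cite{PRV}. In the simply laced case this dimension is $1$. So there is a surjection $\pi:\mathfrak g\otimes\Delta(\lambda)\to\Delta(\lambda-\beta)$.

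For any $n$, choose $x_1,\dots,x_n\in\F$ and derivations $D_1,\dots,D_n$ of $\F$ with $D_k(x_l)=\delta_{kl}$. The map $(\sigma,\sigma D_1,\dots,\sigma D_n)$ is a homomorphism from $\F$ to the square-zero extension $R=\Bbbk\oplus\Bbbk^n$. The group $\tilde G(R)=\tilde G(\Bbbk)\ltimes\mathfrak g^n$ acts on $\Delta(\lambda)\oplus\Delta(\lambda-\beta)^n$, the $k$-th copy of $\mathfrak g$ acting by $\pi$ into the $k$-th summand.

Tensor this module with the $\Delta(\lambda_\tau)^\tau$ for the finitely many $\tau\ne\sigma$ that occur. The algebra $\F\otimes_\Q\Bbbk$ surjects onto $R\times\prod_\tau\Bbbk$. So $\tilde G(\F)$ is dense in $\tilde G(R)\times\prod_\tau\tilde G(\Bbbk)$. The highest weight vector is a Borel eigenvector of weight $\theta$, and by density it generates the whole module. Now apply Lemma \ref{big}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{linear}]
The maps are defined, and surjective on each factor, by Lemma \ref{cell}. Suppose that $\xi\in N'^\circ$ and $\xi^{(n)}\in N^{(n)}$ for all $n$. The $\xi^{(n)}$ lie in the enveloping algebra of a finite-dimensional subalgebra, which is noetherian. So the left ideal they generate is generated by $\xi^{(0)},\dots,\xi^{(k)}$ for some $k$. Choose $\eta_j\in N^\circ$ with $\eta_j^{(j)}=\xi^{(j)}$ for $j\le k$.

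Identify $\M^\circ$ with $\Bbbk U$. Let $\Gamma\subset U$ be generated by the conjugates of the supports of $\xi$ and the $\eta_j$ under the $\delta(d)$, $d\in\mathbb Z_{>0}$. The logarithms of these conjugates lie in a finitely generated additive group, so $\Gamma$ is a finitely generated nilpotent group. We use two standard facts about it. First, $\Bbbk\Gamma$ and the enveloping algebra of its Mal'cev Lie algebra have the same completion at the augmentation ideal \cite[Appendix A]{Qu}. Second, $\fa(\Gamma)$ has the Artin--Rees property: for a submodule $Y'$ of a finitely generated module $Y$, we have $\fa(\Gamma)^mY\cap Y'\subset\fa(\Gamma)Y'$ for large $m$ \cite[Chapter 11]{Pa}.

Linear combinations of the $\delta(d)\eta_j$ isolate $\eta_j^{(j)}$ up to any given degree. By the first fact, $\xi\in(N^\circ\cap\Bbbk\Gamma)+\fa(\Gamma)^m$ for all $m$. By the second, the class $\bar\xi\in M$ satisfies $\bar\xi=a\bar\xi$ for some $a\in\fa(\Gamma)$. Theorem \ref{key} gives $\bar\xi=0$.

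Let $\nu$ be the character, with values in its residue field, given by a prime in the support of $M$. By Theorem \ref{key}, this prime lies in the support of a $B$-subquotient on which $U$ acts trivially. So some cyclic submodule of that subquotient maps nontrivially to the residue field. Lemma \ref{weight} gives $w_0\theta\le\nu$. The support is $W$-stable, so also $\nu\le\theta$. By Lemma \ref{char} there are only finitely many such $\nu$, all $\Bbbk$-valued.

Comparing the eigenvalues of $\delta(2)$, we get $N'^{(n)}=N^{(n)}$ for $n\ge e$, with $e$ depending only on $\theta$. Elements of $\fa(U)^eN'^\circ$ have no components of degree less than $e$. Hence $\fa(U)^eM=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{noeth}]
For $a\in\F$ let $a_j\in C$ be its copy in the $j$-th factor, and put $n_j=\langle\beta_j,\delta\rangle>0$. The action of $\delta(a+s)$ shows that $\prod_j(a_j+s)^{n_j}\in\Lambda$ for almost all $s\in\Q$. So the coefficients of this monic polynomial in $s$ lie in $\Lambda$, and each $a_j$ is integral. A point over $\fm$ is a tuple of embeddings $(\sigma_j)$ with $\prod_j\sigma_j^{n_j}$ prescribed. By Lemma \ref{char}(ii), the $\sigma_j$ lie in a finite set $S$.

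Choose a finitely generated subfield $\F_1$ over which $\F$ is algebraic and on which the elements of $S$ remain distinct. Let $\F_2\subset\F$ be a finite extension of $\F_1$, and define $C_i,\Lambda_i,\fm_i$ using $\F_i$. Each $C_i$ is a localization of a finitely generated algebra and is integral over $\Lambda_i$. Hence it is finite over $\Lambda_i$.

The points of $C_2/\fm_2C_2$ are tuples from $S$, so $C_1$ separates them. Also $C_2$ is \'etale over $C_1$. Therefore $C_1$ surjects onto $C_2/\fm_2C_2$. By Nakayama's lemma, $C_1$ generates $(C_2)_{\fm_2}$ over $(\Lambda_2)_{\fm_2}$. Letting $\F_2$ vary, we get $C_\fm=\Lambda_\fm C_1$, a finite $\Lambda_\fm$-module.

The ring $C_\fm$ is semilocal. Its local rings are filtered colimits of local-\'etale extensions of noetherian local rings, so they are noetherian \cite[$0_{\rm III}$, 10.3.1.3]{EGA}. A subring over which a noetherian ring is finite is noetherian, by the Eakin--Nagata theorem \cite[Theorem 3.7]{Ma}. So $\Lambda_\fm$ is noetherian.
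\end{proof}

\section{Conclusion and consequences}

Theorems \ref{class}, \ref{charp} and \ref{zero} can be put together as follows.

\begin{theorem}\label{main}
Let $\F$ be an infinite field, perfect if $\ch\F=2$, and let $\theta$ be any character of $T$. Every irreducible subquotient of $\M(\theta)$ is isomorphic to $E_J(\mu)$ for a unique pair $(J,\mu)$. Moreover:

{\rm(1)} If $\ch\F\ne\ch\Bbbk$, the length of $\M(\theta)$ is $2^{|I(\theta)|}$.

{\rm(2)} If $\ch\F=\ch\Bbbk>0$, the length is $2^{|I(\theta)|}$ when $J(\theta)=I(\theta)$, and is infinite otherwise.

{\rm(3)} If $\ch\F=\ch\Bbbk=0$, the length is $2^{|J(\theta)|}$ when $\F$ is algebraic over $\Q$ or $\theta$ is minuscule. It is finite when $\F$ has finite transcendence degree. For infinite transcendence degree and simply laced $G$, it is finite if and only if $\theta$ is minuscule.
\end{theorem}

For $\F=\Bbbk=\bar{\F}_q$, the character $t\mapsto t^n$ is polynomial exactly when $n\ge0$, by Lemma \ref{char}(iii). So for rational $\theta$, condition (2) is the antidominance condition of \cite{CD3}.

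The next corollary is due to Chen \cite{Ch} when $\F=\Bbbk=\bar{\F}_p$.

\begin{Cor}
For every $\theta$ we have $V(\theta)=Q_{J(\theta)}(\theta)$. In particular, $\M(\theta)$ is irreducible if and only if no $\theta_i$ is polynomial.
\end{Cor}

\begin{proof}
We may assume that $K=J(\theta)\ne I$. For $K\subset J\ne I$, the $J$-face of $Q_K(\theta)$ is irreducible by induction on the rank. The other faces with $J\ne I$ vanish. So every nonzero submodule has the same proper faces as $Q_K(\theta)$, and every proper quotient is cuspidal. But $V(\theta)$ is not polynomial, so it is not a proper quotient.
\end{proof}

\begin{Cor}
If $\M(\theta)$ has length $2^{|J(\theta)|}$, then
$$E_J(\theta)=\ker\Big(Q_J(\theta)\to\bigoplus_{i\in J(\theta)\setminus J}Q_{J\cup\{i\}}(\theta)\Big).$$
If $J(\theta)=I(\theta)$, the decomposition holds over any subfield of $\Bbbk$ containing the values of $\theta$.
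\end{Cor}

\begin{proof}
By Lemma \ref{local}, a subquotient isomorphic to $E_K(\theta)$ has nonzero $K$-face. So $E_K(\theta)$ occurs in $Q_J(\theta)$ only if $K\supset J$. It does occur in that case, since $Q_K(\theta)$ is a quotient of $Q_J(\theta)$. All multiplicities are one, so the kernel has the single factor $E_J(\theta)$.

If $J(\theta)=I(\theta)$, all subsets of $J(\theta)$ are good, as in the proof of Theorem \ref{charp}. The $V_J(\theta)$ are one-dimensional, so these kernels are defined over the subfield. Extension of scalars cannot decrease the length.
\end{proof}

\begin{Cor}
If $\ch\F=\ch\Bbbk=0$, then $(J,\mu)\mapsto E_J(\mu)$ is a bijection from the pairs with $J\subset J(\mu)$ onto the isomorphism classes of irreducible subquotients of all the modules $\M(\theta)$.
\end{Cor}

\begin{proof}
We must show that $E_J(\mu)\ne0$, and may assume that $J\ne I$. By induction, for $J\subset K\ne I$ the module $\Ind_{P_J}^{P_K}V_J(\mu)$ has an irreducible socle $E^K$. The submodule $X=\bigcap_K\Ind_{P_K}^GE^K$ of $Q_J(\mu)$ is nonzero by Theorem \ref{class}. All its nonzero submodules have the same proper faces. By Lemma \ref{linear} they all contain $\fa(U)^{e(\mu)}X$, which is nonzero. So their intersection is irreducible.
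\end{proof}

Three questions remain open here. We have not decided finiteness of length in characteristic zero when $\F$ has infinite transcendence degree, $\theta$ is not minuscule and $L_{J(\theta)}$ is not simply laced. When the length exceeds $2^{|J(\theta)|}$, we have identified the form of every irreducible subquotient but have not computed the multiplicities. Finally, imperfect fields of characteristic $2$ would require a substitute for Lemma \ref{two}.

\end{document}
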